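\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theointro}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\A{\mathbb{A}}
\def\Fq{\mathbb{F}_q}
\def\O{\mathcal{O}}
\def\Bun{\mathrm{Bun}^{\leq 0}}
\def\la{\lambda}
\def\tH{\widetilde{H}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\title{On the nilpotent terms of the trace formula of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

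\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth projective curve of genus $g$ over $\Fq$, with zeta function
$\zeta$. The mass of the vector bundles of rank $n$ and degree $e$ on $X$ is
given by Siegel's formula
$$v_n=q^{(g-1)n^2}\zeta^*(q^{-1})\zeta(q^{-2})\cdots\zeta(q^{-n}),
\qquad \zeta^*(z)=(1-qz)\zeta(z).$$
In the trace formula for $\mathfrak{gl}_n$ over the function field of $X$, this
number is the contribution of the zero orbit. The other nilpotent orbits
correspond to Hitchin bundles $\theta:E\to E(D)$, where $D$ is a fixed divisor
and $\theta$ is nilpotent of a given generic Jordan type $\la$. Their mass is in
general infinite, and Arthur's truncation replaces it by a finite number
$J_\la(e)$.

\smallskip

These numbers were studied by Chaudouard and Laumon \cite{CL}. They proved that
the integral defining $J_\la(e)$ converges. They showed that $J_\la(e)$ is the
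value at the origin of the quasi-polynomial part of the mass of the Hitchin
bundles of type $\la$ with bounded Harder--Narasimhan polygon. They computed it
when $\la$ is a rectangle whose width is prime to $e$, and left the remaining
orbits open. Chaudouard \cite{C1} conjectured that the answer is a refinement,
partition by partition, of the formulas of Hausel and Rodriguez-Villegas
\cite{HRV} and Mozgovoy \cite{Moz}, and checked this in rank at most three.

For suitable $D$ and coprime $n,e$, the \emph{sum} of the $J_\la(e)$ counts
stable Hitchin bundles \cite{C1}. That count is now known, by work of Schiffmann
\cite{S}, Mozgovoy and Schiffmann \cite{MS}, Mellit \cite{M1}, and Mozgovoy and
O'Gorman \cite{MO}. It does not separate the orbits, because the Jordan type of
an extension is not determined by the types of its terms. Over number fields,
Chaudouard expressed the individual contributions by zeta integrals and stated
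an analogous conjecture \cite{C2}. Very recently he made all of them explicit,
together with Arthur's global coefficients \cite{C3}. Over a function field
there is the additional parameter $e$, and the dependence on it is governed by
poles at all roots of unity.

\smallskip

In this paper we compute $J_\la(e)$ for every curve, divisor, orbit and degree.
Put $\ell=\deg D$, and let $2d_\la$ be the dimension of the orbit of type $\la$.
Let $T^\la$ be the product of variables $T_j$, one for each column of $\la$ of
height $j$. Write $a$ and $l$ for the arm and leg of a box, and define
$\mathbf{H}_\la(z)$ by
$$\sum_{\la\neq\emptyset}\mathbf{H}_\la(z)T^\la=(1-z)\Log\sum_\la T^\la
\prod_{\square\in\la}(-z^{-a})^{\ell}\,q^{(g-1)(2l+1)}\,
\zeta\bigl(q^{-l-1}z^{a+1}\bigr).$$

\begin{theointro}
The function $\mathbf{H}_\la$ is regular at $z=1$. If $e$ is prime to
$n=|\la|$, then
$$J_\la(e)=(-1)^{\ell n}q^{\ell d_\la}\,\mathbf{H}_\la(1).$$
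\end{theointro}

This solves the problem left open in \cite{CL}, with an answer of the kind
predicted in \cite{C1}. We use our own normalization of the hook terms and do
not reproduce the statement of \cite{C1}. Changes of normalization such as
replacing $z^{a+1}$ by $z^{a+l+1}$ do not affect $\mathbf{H}_\la(1)$, see
Proposition~\ref{P:hook}.

The full result, Theorem~\ref{T:main}, goes further in two ways. It covers the
degrees which are not prime to $n$, and shows that $J_\la(e)$ depends on $e$
only through $\gcd(n,e)$. It also allows parahoric test functions at any number
of rational points. Each such point inserts a modified Macdonald polynomial
into the series. This refines, orbit by orbit, the series of Hausel, Letellier
and Rodriguez-Villegas \cite{HLV} in the form used by Mellit \cite{M2}.

\smallskip

The proof takes place in the Hall algebra of $X$. The Harder--Narasimhan
recursion fails for a fixed Jordan type, but it holds up to an exponentially
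small error at every large gap between slopes. This is enough to recover the
$J_\la(e)$ from the poles of the logarithm of a series counting negative
bundles. The idea of applying Schiffmann's truncation to a single orbit is due
to Chaudouard \cite{C2}. We rely on two substantial published results: the
count of negative bundles with a nilpotent endomorphism, by Schiffmann and
Mellit (Theorem~\ref{T:SM}), and the admissibility theorem of Kontsevich and
Soibelman (Theorem~\ref{T:KS}).

Section~1 defines the integrals, and Section~2 expands them over polygons.
Section~3 computes the truncated series, and Section~4 locates the poles of its
logarithm. The main theorem is proved in Section~5 and its consequences are
listed in Section~6. Appendix~A contains the computation with Macdonald
polynomials, which is needed only when there are marked points.

\section{Nilpotent Hitchin bundles}

\para{1.1} The curve $X$ is geometrically connected, with function field $F$
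and ring of ad\`eles $\A$. There is no restriction on the characteristic. We
write
$$\zeta(z)=\frac{\prod_{i=1}^{2g}(1-\sigma_iz)}{(1-z)(1-qz)},\qquad
|\sigma_i|=q^{1/2},\quad \sigma_i\sigma_{i+g}=q.$$
Fix a divisor $D$ of any degree $\ell$, put $L=\O(D)$, and fix distinct points
$p_1,\dots,p_s\in X(\Fq)$, where $s\geq0$.

The \emph{class} of a vector bundle is the pair $\alpha=(n,e)$ of its rank and
degree, and its slope is $\mu(\alpha)=e/n$. We write $\mu_{\max}$ and
$\mu_{\min}$ for the extreme Harder--Narasimhan (HN) slopes, and
$\chi=\dim\Hom-\dim\Ext^1$ for the Euler form. The category $\Bun$ of bundles
with $\mu_{\max}\leq0$ is closed under subsheaves and extensions.

For a partition $\la$ of $n$, with conjugate $\la'$, we put
$$m_j(\la)=\la_j-\la_{j+1},\qquad T^\la=\prod_jT_j^{m_j(\la)},\qquad
d_\la=\frac12\Bigl(n^2-\sum_j\la_j'^2\Bigr).$$
The sum of the arms of $\la$ is $n(\la')=\sum_k(k-1)\la'_k$. The parts of a
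Jordan type are the sizes of the Jordan blocks. If the diagonal blocks of a
block triangular matrix have types $\la$ and $\nu$, then for a generic
off-diagonal block the matrix has type $\la+\nu=(\la_1+\nu_1,\la_2+\nu_2,\dots)$.
This is Lusztig--Spaltenstein induction. We have
\begin{equation}\label{E:ind}
T^{\la+\nu}=T^\la T^\nu,\qquad d_{\la+\nu}=d_\la+d_\nu+|\la||\nu|.
\end{equation}

\para{1.2} For a nilpotent endomorphism $A$ of a finite-dimensional
$\Fq$-vector space $V$, put
$$\Phi(A)[Y]=\sum_{V_\bullet}\ \prod_{k\geq1}y_k^{\dim V_k/V_{k-1}}.$$
The sum runs over the $A$-stable chains $0=V_0\subseteq V_1\subseteq\cdots$ with
union $V$. This is a symmetric function of $Y=(y_1,y_2,\dots)$, namely a
modified Hall--Littlewood polynomial.

\begin{lem}\label{L:avg}
Let $A'$ and $A''$ be nilpotent endomorphisms of $V'$ and $V''$. The average of
$\Phi\left(\begin{smallmatrix}A'&u\\0&A''\end{smallmatrix}\right)$ over
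$u\in\Hom(V'',V')$ is $\Phi(A')\Phi(A'')$.
\end{lem}

\begin{proof}
A stable chain induces stable chains $V'_\bullet$ and $V''_\bullet$, and its
monomial is the product of theirs. Fix these two chains. Let $\mathfrak m$ be
the space of all $u$ with $u(V''_k)\subseteq V'_k$ for every $k$. The chains in
$V'\oplus V''$ inducing the given ones form a single orbit of the unipotent
group $\Hom(V'',V')$, with stabilizer $\mathfrak m$. Each of them is stable for
exactly one coset of $\mathfrak m$ in the space of all $u$. So on average
exactly one of them is stable.
\end{proof}

For a nilpotent map $\theta:E\to E\otimes L$ of generic type $\la$ we set
$$\wt(\theta)=q^{-\ell d_\la}\,T^\la\prod_{i=1}^s\Phi\bigl(\theta(p_i)\bigr)[Y_i].$$
Let $\nil(E)$ be the number of nilpotent maps $\theta$ on $E$, and define
$$f(E)=\sum_{\theta}\wt(\theta),\qquad
f^-(E)=\sum_{\theta:\ \ker\theta\in\Bun}\wt(\theta).$$
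The quotient $\ker\theta^{k+1}/\ker\theta^k$ embeds in $\ker\theta\otimes L^k$.
Hence, if $E$ has rank $n$,
\begin{equation}\label{E:bound}
\ker\theta\in\Bun\ \Longrightarrow\ \mu_{\max}(E)\leq n|\ell|.
\end{equation}
If $E\in\Bun$, then $f^-(E)=f(E)$.

In each rank the weights lie in a finite-dimensional vector space, on which we
fix a norm. The letter $C$ denotes constants which depend only on $X$, $D$, the
points $p_i$ and a bound for the rank. Thus $\|f(E)\|$ and $\|f^-(E)\|$ are at
most $C\nil(E)$.

\para{1.3} For a function $h$ on isomorphism classes of bundles we put
$\int h=\sum_Eh(E)/|\Aut E|$. We write $\int_\alpha h$ for the sum over the
bundles of class $\alpha$. Let $0=E_0\subset\cdots\subset E_k=E$ be a flag of
subbundles with nonzero quotients $G_1,\dots,G_k$, and put
$$\langle E_\bullet\rangle=q^{\sum_{i<j}\chi(G_j,G_i)}.$$
The twisted Hall product of $h_1,\dots,h_k$ is the function
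$E\mapsto\sum_{E_\bullet}\langle E_\bullet\rangle\prod_ih_i(G_i)$. The
extensions of $G''$ by $G'$ have mass $q^{-\chi(G'',G')}$. Therefore
integration is multiplicative, as in \cite{R}: for nonnegative functions,
\begin{equation}\label{E:int}
\sum_E\frac1{|\Aut E|}\sum_{E_\bullet}\langle E_\bullet\rangle\prod_ih_i(G_i)
=\prod_i\int h_i.
\end{equation}

\para{1.4} For $h=f$ or $h=f^-$ define
\begin{equation}\label{E:K}
K_h(E)=\sum_{k\geq1}(-1)^{k-1}
\sum_{\substack{E_\bullet\text{ of length }k\\
\mu(E_i)>\mu(E)\text{ for }0<i<k}}\langle E_\bullet\rangle\prod_ih(G_i),
\qquad J_h(\alpha)=\int_\alpha K_h .
\end{equation}
The first sum is finite. The second converges absolutely by
Proposition~\ref{P:limit} below. We define symmetric functions $J_\la(e)$ in
$Y_1,\dots,Y_s$ by
\begin{equation}\label{E:J}
J_f(n,e)=\sum_{|\la|=n}q^{-\ell d_\la}J_\la(e)\,T^\la .
\end{equation}

For $s=0$, the number $J_\la(e)$ is the integral of \cite{CL} for the orbit of
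type $\la$, with truncation parameter $0$. Indeed, under Weil's dictionary a
standard parabolic subgroup $P$ together with an element of
$P(F)\backslash GL_n(F)$ is a flag $E_\bullet$. Arthur's function $\hat\tau_P$
is the condition on slopes in (\ref{E:K}). The kernel of \cite{CL} sums over
the nilpotent maps $\theta_i:G_i\to G_i\otimes L$ whose types add up to $\la$.
Its integral over $\mathfrak n_P(\A)$ is
$q^{\sum_{i<j}\chi(G_j,G_i\otimes L)}$. By (\ref{E:ind}), this gives
(\ref{E:K}) and (\ref{E:J}). Here the standard maximal compact subgroup of
$GL_n(\A)$ and the quotients $\mathfrak n_P(F)\backslash\mathfrak n_P(\A)$ have
volume one.

For $s>0$, the coefficient of $Y_1^{\rho_1}\cdots Y_s^{\rho_s}$ in $J_\la(e)$
is the same integral for another test function. At $p_i$ one takes the sum of
the characteristic functions of the $GL_n(\O_{p_i})$-conjugates of the
parahoric subalgebra of type $\rho_i$, twisted by $D$. The integral over
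$\mathfrak n_P(\A)$ is then computed by Lemma~\ref{L:avg}.

Tensoring with a line bundle of degree one shows that $J_f(n,e+n)=J_f(n,e)$.

\section{The Harder--Narasimhan expansion}

\para{2.1} We first show that $f$ and $f^-$ almost factor at a large gap.

\begin{lem}\label{L:gap}
For each $n$ there is a constant $\gamma_0$ with the following property. Let
$E'$ be a proper step of the HN filtration of a bundle $E$ of rank at most $n$.
Put $E''=E/E'$, and suppose that
$\gamma=\mu_{\min}(E')-\mu_{\max}(E'')\geq\gamma_0$. Write $n',n''$ for the
ranks of $E',E''$, and $\chi=\chi(E'',E')$. Then $E\simeq E'\oplus E''$ and
$$|\Aut E|=q^\chi|\Aut E'||\Aut E''|,\qquad
\nil(E)=q^{\chi+\ell n'n''}\nil(E')\nil(E'').$$
Moreover, for $h=f$ and for $h=f^-$,
\begin{equation}\label{E:gap}
\bigl\|h(E)-q^\chi h(E')h(E'')\bigr\|\leq Cq^{-\gamma}\,q^\chi\nil(E')\nil(E'').
\end{equation}
\end{lem}

\begin{proof}
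For large $\gamma$, the groups $\Hom(E',E'')$, $\Hom(E',E''\otimes L)$ and
$\Ext^1(E'',E')$ vanish. Put $\mathcal H=\mathcal{H}om(E'',E'\otimes L)$. By
Serre duality, $H^1(\mathcal H(-B))=0$ for every effective divisor $B$ of
degree less than $\gamma+\ell-2g+2$. The nilpotent maps on $E$ are the matrices
$$\theta=\begin{pmatrix}\theta'&u\\0&\theta''\end{pmatrix},\qquad
\theta',\theta''\text{ nilpotent},\quad u\in H^0(\mathcal H),$$
and $|H^0(\mathcal H)|=q^{\chi+\ell n'n''}$. This proves the two equalities.

Fix $\theta'$ and $\theta''$, of types $\la$ and $\nu$. The entries of
$\theta^j$ are affine functions of $u$. For each $j<n$, choose a minor of
$\theta^j$ of maximal size among those which do not vanish identically on the
generic fibre of $\mathcal H$. The product of these minors is a nonzero
polynomial $P(u)$ over $F$, of degree at most $n^2$. If $P(u)\neq0$, then
$\theta$ has type $\la+\nu$.

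The curve has closed points of every large degree. Choose one, $x$, with
$\gamma-C\leq\deg x<\gamma+\ell-2g+2$. Write $P$ in a basis of $\mathcal H$ at
$x$, and rescale it so that it is integral with nonzero reduction at $x$. The
value $u(x)$ is uniformly distributed in the fibre of $\mathcal H$. By the
Schwartz--Zippel bound, the proportion of $u$ with $P(u)=0$ is at most
$n^2q^{-\deg x}\leq Cq^{-\gamma}$.

Up to the error allowed in (\ref{E:gap}), we may therefore replace the type of
$\theta$ by $\la+\nu$ in $\wt(\theta)$. The values $u(p_1),\dots,u(p_s)$ are
independent and uniformly distributed. By Lemma~\ref{L:avg} and (\ref{E:ind}),
the sum of the modified weights over $u$ is
$q^\chi\wt(\theta')\wt(\theta'')$. This proves (\ref{E:gap}) for $f$.

For $f^-$ it remains to see that $\ker\theta\in\Bun$ if and only if
$\ker\theta'$ and $\ker\theta''$ lie in $\Bun$. One direction follows from the
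exact sequence $0\to\ker\theta'\to\ker\theta\to\ker\theta''$. Conversely, if
$\ker\theta\in\Bun$, then $\ker\theta'\in\Bun$. By (\ref{E:bound}) we then have
$\mu_{\max}(E'')\leq n|\ell|-\gamma\leq0$, so $\ker\theta''\in\Bun$.
\end{proof}

\begin{cor}\label{C:bounded}
The sum of $\nil(E)/|\Aut E|$ over the bundles of rank $n$ and of a given HN
type is at most $C$.
\end{cor}

\begin{proof}
If the type has a gap of size at least $\gamma_0$, the sum is $q^{\ell n'n''}$
times a product of two such sums of smaller rank. The other types are finite in
number up to a twist by a line bundle.
\end{proof}

\para{2.2} A \emph{path} of class $\alpha$ is a sequence of classes
$w=(\alpha_1,\dots,\alpha_k)$ with sum $\alpha$. We call it \emph{positive} if
$\mu(\alpha_1+\cdots+\alpha_i)>\mu(\alpha)$ for $0<i<k$. In other words, the
corresponding polygon in $\Z^2$ lies strictly above its chord. An index $i$ is
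a \emph{descent} if $\mu(\alpha_i)>\mu(\alpha_{i+1})$. Let $\gamma(w)$ be the
largest of the differences $\mu(\alpha_i)-\mu(\alpha_{i+1})$, with
$\gamma(w)=0$ if $k=1$. Put
$$\delta(w)=\max_i|\mu(\alpha_i)-\mu(\alpha)|.$$
A positive path with $k>1$ begins with a slope greater than $\mu(\alpha)$ and
ends with a smaller one. It must descend from its first slope to its lowest,
and from its highest slope to its last. Hence, for a positive path of rank $n$,
\begin{equation}\label{E:delta}
\delta(w)\leq n\,\gamma(w).
\end{equation}

\begin{prop}\label{P:limit}
The sums $J_f(\alpha)$ and $J_{f^-}(\alpha)$ converge absolutely. For fixed
$n$, the difference $J_f(n,e)-J_{f^-}(n,e)$ tends to zero as $e\to-\infty$.
\end{prop}

\begin{proof}
Refine each flag in (\ref{E:K}) by the HN filtrations of its quotients. The
result is a flag $E_\bullet$ with semistable quotients, whose classes form a
path $w$ of some length $k$. The original flag is $(E_i)_{i\in I}$ for a subset
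$I\subseteq\{1,\dots,k-1\}$ containing every index which is not a descent. This
gives a bijection between flags and such pairs $(E_\bullet,I)$.

Between consecutive elements of $I\cup\{0,k\}$ the polygon of $w$ is strictly
concave. So the condition on slopes in (\ref{E:K}) holds if and only if $w$ is
positive. In particular it does not depend on $I$. Let $h_I(E_\bullet)$ be the
term of (\ref{E:K}) attached to $(E_i)_{i\in I}$, without its sign. Then
$$K_h(E)=\sum_{w\text{ positive}}\ \sum_{E_\bullet\text{ of type }w}
\kappa_h(E_\bullet),\qquad
\kappa_h(E_\bullet)=\sum_I(-1)^{|I|}h_I(E_\bullet).$$
We claim that
\begin{equation}\label{E:kappa}
\sum_E\frac1{|\Aut E|}\sum_{E_\bullet\text{ of type }w}
\|\kappa_h(E_\bullet)\|\leq Cq^{-\gamma(w)}.
\end{equation}

Define $\nil_I$ in the same way as $h_I$. By (\ref{E:int}) and
Corollary~\ref{C:bounded}, the left side of (\ref{E:kappa}) with $\nil_I$ in
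place of $\|\kappa_h\|$ is at most $C$. This proves the claim when
$\gamma(w)<\gamma_0$. Otherwise, let $i$ be a descent of size $\gamma(w)$, and
pair each $I\not\ni i$ with $I\cup\{i\}$. Apply (\ref{E:gap}) to the quotient
of the flag $(E_j)_{j\in I}$ which contains the step $i$. Since $\chi$ is
biadditive, we get
$$\|h_I(E_\bullet)-h_{I\cup\{i\}}(E_\bullet)\|\leq
Cq^{-\gamma(w)}\nil_{I\cup\{i\}}(E_\bullet),$$
and (\ref{E:kappa}) follows.

There are at most $C(j+1)^n$ paths of class $(n,e)$ with $\delta(w)<j+1$. By
(\ref{E:delta}) and (\ref{E:kappa}), the positive paths with $\delta(w)\geq m$
contribute at most $C\sum_{j\geq\lfloor m\rfloor}(j+1)^nq^{-j/n}$, uniformly in
$e$. This proves absolute convergence. If $e<0$ and $\delta(w)\leq|e|/n$, all
slopes of $w$ are nonpositive, so $\kappa_f=\kappa_{f^-}$ on flags of type $w$.
The second assertion follows.
\end{proof}

\para{2.3} Put $Z(\alpha)=\int_\alpha f^-$. By (\ref{E:bound}) this is a finite
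sum, and it vanishes for $e>n^2|\ell|$. Consider the series
$$Z=1+\sum_{n,e}Z(n,e)z^{-e}=\sum_\la Z_\la(z)T^\la,\qquad
\log Z=\sum_{n,e}b(n,e)z^{-e}.$$
By Corollary~\ref{C:bounded}, $Z(n,e)$ grows at most polynomially in $|e|$. So
the coefficient of each $T^\la$ in $Z$ and in $\log Z$ is holomorphic for
$0<|z|<1$. The next lemma is Reineke's solution of the HN recursion \cite{R}.

\begin{lem}\label{L:slope}
For every $\mu\in\Q$,
$$1+\sum_{\mu(\alpha)=\mu}J_{f^-}(\alpha)
=\exp\Bigl(\sum_{\mu(\alpha)=\mu}b(\alpha)\Bigr).$$
\end{lem}

\begin{proof}
By (\ref{E:int}), $J_{f^-}(\alpha)$ is the finite sum of
$(-1)^{k-1}Z(\alpha_1)\cdots Z(\alpha_k)$ over the positive paths of class
$\alpha$. Let $\pi$ be the projection on the terms of slope greater than $\mu$,
and put $W=\exp(-\pi\log Z)$. Then $\pi(WZ)=0$, so $W=1-\pi(W(Z-1))$.
Iterating, we see that $W$ is the sum of $(-1)^kZ(\alpha_1)\cdots Z(\alpha_k)$,
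with the appropriate powers of $z$, over the sequences all of whose partial
sums have slope greater than $\mu$. So the part of slope $\mu$ of
$WZ=W+W(Z-1)$ is given by the $J_{f^-}(\alpha)$. On the other hand,
$WZ=\exp((1-\pi)\log Z)$.
\end{proof}

\section{The truncated series}

\para{3.1} Let $\tH_\la[Y;z,q]$ be the modified Macdonald polynomial, so that
$\tH_{(2)}=s_2+zs_{11}$ and $\tH_{(1,1)}=s_2+qs_{11}$. Put
\begin{equation}\label{E:M}
M_\la(z)=\prod_{\square\in\la}q^{(g-1)(2l+1)}\,
\frac{\prod_{i=1}^g(1-\sigma_iq^{-l-1}z^{a})(1-\sigma_{i+g}q^{-l-1}z^{a+1})}
{(1-q^{-l-1}z^{a})(1-q^{-l}z^{a+1})}.
\end{equation}

\begin{theo}[Schiffmann, Mellit]\label{T:SM}
For each $r$ there is a rational function $F_r(x_1,\dots,x_r)$, regular on the
torus $|x_1|=\cdots=|x_r|=1$ and equal to $1$ at $(1,\dots,1)$, with the
following property. For every $\la$ with at most $r$ parts,
$$\sum_{E\in\Bun}\ \sum_{\theta}\frac{z^{-\deg E}}{|\Aut E|}
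\prod_{i=1}^s\Phi\bigl(\theta(p_i)\bigr)[Y_i]
=F_r(z^{\la_1},\dots,z^{\la_r})\,M_\la(z)\prod_{i=1}^s\tH_\la[Y_i;z,q],$$
where $\theta$ runs over the nilpotent endomorphisms of $E$ of generic type
$\la$.
\end{theo}

For $s=0$, the left side was computed for each $\la$ in \cite[\S5]{S}. There it
appears in dual form, with an extra factor for torsion sheaves which does not
depend on $\la$. It was rewritten as above in \cite[\S3 and \S4.2]{M1}. The
function $F_r$ is the function $f(z_1,\dots,z_r)$ of \cite{M1} at
$z_i=q^{i-r}x_i$. Its denominators are products of the factors $1-z_i/z_j$,
$1-\sigma_k^{-1}z_i$ and $1-q\sigma_k^{-1}z_i/z_j$, with $i\neq j$. None of
these vanishes on the torus, since $|\sigma_k|=q^{1/2}$. The case $s>0$ is
Mellit's factorization theorem \cite[\S5]{M2}.

\para{3.2} We truncated by $\ker\theta$, rather than by $E$, because the
dependence on $D$ is then exact. For $s=0$, a similar reduction appears in
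\cite{MS}.

\begin{prop}\label{P:Z}
For every divisor $D$ and every $\la$ with at most $r$ parts,
$$Z_\la(z)=z^{-\ell n(\la')}F_r(z^{\la_1},\dots,z^{\la_r})\,M_\la(z)
\prod_{i=1}^s\tH_\la[Y_i;z,q].$$
\end{prop}

\begin{proof}
For $D=0$, the conditions $\ker\theta\in\Bun$ and $E\in\Bun$ are equivalent, so
the statement is Theorem~\ref{T:SM}. We reduce to this case.

Fix a nilpotent endomorphism $N$ of $V=F^n$ of type $\la$, and let $G$ be its
centralizer in $GL(V)$. A Jordan basis gives a grading $V=\bigoplus_{k\geq0}V_k$
with $V_0=\ker N$, $NV_k\subseteq V_{k-1}$ and $\dim V_k=\la'_{k+1}$. Let
$\mathfrak g_k$ be the space of maps which commute with $N$ and lower the
degree by $k$. Then $G=U\rtimes Q$, where $Q$ preserves the grading and
$U=1+\bigoplus_{k>0}\mathfrak g_k$. The group $U$ acts trivially on $V_0$.
Considering the maps between pairs of Jordan blocks, we find
\begin{equation}\label{E:dims}
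\sum_kk\dim\mathfrak g_k=\sum_{i,j}\ \sum_{0\leq c<\min(\la_i,\la_j)}(\la_i-1-c)
=\frac12\sum_{i,j}\bigl(\la_i\la_j-\min(\la_i,\la_j)\bigr)=d_\la .
\end{equation}

Let $\tau$ be an id\`ele with divisor $D$, and let $\mathcal L_D$ be the set of
ad\`elic lattices $\Lambda\subset V\otimes\A$ with
$\tau N\Lambda\subseteq\Lambda$. The groupoid of pairs $(E,\theta)$ of type
$\la$ is $G(F)\backslash\mathcal L_D$. Let $\eta\in GL(V)(\A)$ act by $\tau^k$
on $V_k$. Then $\eta^{-1}N\eta=\tau N$, so $\Lambda\mapsto\eta\Lambda$ is a
bijection $\mathcal L_D\to\mathcal L_0$. It preserves the bundle $\ker\theta$
and the Jordan types at the $p_i$, and it lowers the degree by $\ell n(\la')$.
It transforms the action of $G(F)$ into that of
$\eta G(F)\eta^{-1}=\eta U(F)\eta^{-1}\rtimes Q(F)$.

Let $\varphi$ be the characteristic function of the lattices in $\mathcal L_0$
with $\ker\theta\in\Bun$, of given degree, and of given types at the $p_i$. It
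is invariant under $U(\A)Q(F)$. Fix a left Haar measure on $G(\A)$. For
$\Gamma=G(F)$ and for $\Gamma=\eta G(F)\eta^{-1}$ we have
$$\sum_{\Lambda\in\Gamma\backslash\mathcal L_0}
\frac{\varphi(\Lambda)}{|\Gamma_\Lambda|}
=\sum_{\Lambda\in G(\A)\backslash\mathcal L_0}\frac1{\vol G(\A)_\Lambda}
\int_{\Gamma\backslash G(\A)}\varphi(x\Lambda)\,dx,$$
where the subscript denotes the stabilizer. The last integral is the covolume
of $\Gamma\cap U(\A)$ in $U(\A)$, times an integral over
$U(\A)Q(F)\backslash G(\A)$ which is the same for both groups. Conjugation by
$\eta$ multiplies $\mathfrak g_k$ by $\tau^{-k}$. By (\ref{E:dims}) it
multiplies the covolume by $q^{\ell d_\la}$. This cancels the factor
$q^{-\ell d_\la}$ in $\wt(\theta)$, and the change of degree gives the factor
$z^{-\ell n(\la')}$.
\end{proof}

\section{The hook series}

\para{4.1} In 4.1 and 4.2 we treat $q$ and the $\sigma_i$ as indeterminates.
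Let $\psi_k$ raise each of $q,\sigma_i,z,T_j$, and each variable in the $Y_i$,
to the $k$-th power. Put $\Exp=\exp\circ\sum_{k\geq1}\psi_k/k$, and let $\Log$
be its inverse. The \emph{hook series} is
\begin{equation}\label{E:A}
\mathcal A=\sum_\la T^\la\prod_{\square\in\la}\Bigl((-z^{-a})^\ell
q^{(g-1)(2l+1)}\zeta\bigl(q^{-l-1}z^{a+1}\bigr)\Bigr)
\prod_{i=1}^s\tH_\la[Y_i;z,q].
\end{equation}

Call a monomial in $q^{\pm1}$ and the $\sigma_i$ \emph{small} if its absolute
value is less than $1$ whenever $q>1$ and $|\sigma_i|=q^{1/2}$. The function
$\zeta(q^{-l-1}z^{a+1})$ is a product of factors $(1-uz^{a+1})^{\pm1}$. Every
$u$ is small, except for one factor $(1-z^{a+1})^{-1}$ when $l=0$.

A \emph{shifted} hook series is obtained by adding an integer to the exponent
of $z$ in each factor with small $u$. This integer may depend on the factor and
on $l$, but not on $a$. For instance, the hook terms of (\ref{E:M}) are shifts
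of those of (\ref{E:A}). Replacing $z^{a+1}$ by $z^{a+l+1}$ is also a shift.

\begin{prop}\label{P:hook}
For any shifted hook series $\mathcal A^\flat$, write
$(1-z)\Log\mathcal A^\flat=\sum_\la\mathbf H^\flat_\la(z)T^\la$. Up to a
monomial, the denominator of $\mathbf H^\flat_\la$ is a product of factors
$1-cz^k$ with $c$ small and $k\in\Z$. The value
$$h_\la=\mathbf H^\flat_\la(1)$$
does not depend on the shifts. It is also unchanged if each $T_j$ is multiplied
by a power of $z$.
\end{prop}

\para{4.2} Put $(u;z)_m=\prod_{k=0}^{m-1}(1-uz^k)$. Let $\mathcal C$ be a finite
set and $B$ a symmetric integer matrix indexed by $\mathcal C$. For
$m\in\N^{\mathcal C}$ put
$$N_B(m)=(-1)^{\sum_cB_{cc}m_c}\,
\frac{z^{\frac12(\sum_{c,c'}B_{cc'}m_cm_{c'}-\sum_cB_{cc}m_c)}}
{\prod_c(z;z)_{m_c}}.$$

\begin{theo}[{\cite[\S6.1, Theorem 9]{KS}}]\label{T:KS}
For variables $w=(w_c)_{c\in\mathcal C}$, the coefficients of
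$(1-z)\Log\sum_mN_B(m)w^m$ lie in $\Z[z^{\pm1}]$.
\end{theo}

By a \emph{Nahm series} we mean a series
$$\sum_mN_B(m)\,w^m\prod_\nu(u_\nu z;z)_{L_\nu(m)}^{\pm1}.$$
Here the $u_\nu$ are finitely many further variables, and the $L_\nu$ are linear
forms with coefficients in $\N$.

\begin{lem}\label{L:Nahm}
For a Nahm series $\mathcal N$, each coefficient of $(1-z)\Log\mathcal N$ lies
in the localization of $\Q[u,z^{\pm1}]$ at the elements $1-u_\nu^jz^k$, where
$j,k\geq1$.
\end{lem}

\begin{proof}
We have $(uz;z)_L=(uz;z)_\infty/(uz^{L+1};z)_\infty$ and
$(uz;z)_\infty=\Exp(-uz/(1-z))$. Expand the factors depending on $L$ by Euler's
identities
$$\frac1{(x;z)_\infty}=\sum_{p\geq0}\frac{x^p}{(z;z)_p},\qquad
(x;z)_\infty=\sum_{p\geq0}\frac{(-1)^pz^{p(p-1)/2}x^p}{(z;z)_p},$$
with $x=u_\nu z\cdot z^{L_\nu(m)}$. Up to the factors
$(u_\nu z;z)_\infty^{\pm1}$, the result is a series as in Theorem~\ref{T:KS},
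with a larger matrix and the additional variables $u_\nu z$. So the coefficient
of $w^m$ in $(1-z)\Log\mathcal N$ belongs to $\Z[z^{\pm1}][[u]]$.

This coefficient is also a fraction $P/(Q_1Q_2)$. Here $P\in\Q[u,z^{\pm1}]$,
$Q_1$ is a product of factors $1-z^k$, and $Q_2$ is a product of factors
$1-u_\nu^jz^k$. Thus $P/Q_1\in\Q[z^{\pm1}][[u]]$, and $Q_1$ divides $P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:hook}]
It is enough to work modulo the $T_j$ with $j>r$, that is, with partitions
having at most $r$ parts. Suppose first that $s=0$. We use the numbers
$m_j=m_j(\la)$ as summation variables, so that $\la_i=m_i+\cdots+m_r$.

The boxes in row $i$ with leg $j-i$ have arms
$\la_i-\la_j\leq a<\la_i-\la_{j+1}$. The product of $1-uz^{a+1}$ over these
boxes is
\begin{equation}\label{E:poch}
(uz;z)_{\la_i-\la_{j+1}}\big/(uz;z)_{\la_i-\la_j}.
\end{equation}
In particular, the factors with $u=1$ give $\prod_j(z;z)_{m_j}^{-1}$. Together
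with $\prod_\square(-z^{-a})^\ell$ they give $N_B(m)$ for
$B_{jk}=-\ell\min(j,k)$. The remaining power of $q$ is
$\prod_jq^{(g-1)j^2m_j}$.

So $\mathcal A^\flat$ is obtained from a Nahm series by the substitution
$w_j\mapsto q^{(g-1)j^2}T_j$ and $u_\nu\mapsto c_\nu z^{k_\nu}$, with $c_\nu$
small. This substitution commutes with the $\psi_k$. The shifts, and the
rescalings of the $T_j$, change only the powers of $z$ in the substitution. All
the assertions now follow from Lemma~\ref{L:Nahm}. The case $s>0$ is reduced to
the same argument in Appendix~A.
\end{proof}

\para{4.3} From now on $q$ and the $\sigma_i$ take their numerical values, after
the $\psi_k$ have been applied. Write $k\mid\la$ if $k$ divides all parts of
$\la$. The coefficient of $T^\la$ in $\log\mathcal A^\flat$ is
\begin{equation}\label{E:log}
\beta_\la(z)=\sum_{k\mid\la}\frac{\psi_k(\mathbf H^\flat_{\la/k})}{k(1-z^k)}.
\end{equation}
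Call a function \emph{regular} if it has no pole on the circle $|z|=1$, and a
series regular if its coefficients are. By Proposition~\ref{P:hook} the
numerators in (\ref{E:log}) are regular. The $k$-th one takes the value
$\psi_k(h_{\la/k})$ wherever $z^k=1$.

The next lemma removes the function $F_r$. It is a version, with one variable
for each column height, of the deformation lemma in \cite[\S5]{M1}.

\begin{lem}\label{L:reg}
Write $\mathcal A^\flat=\sum_\la A_\la T^\la$, where $\la$ has at most $r$
parts. Let $R(x_1,\dots,x_r)$ be a rational function which is regular on the
torus $|x_i|=1$. Put
$\mathcal A_R=\sum_\la R(z^{\la_1},\dots,z^{\la_r})A_\la T^\la$. Then
$\mathcal A_R/\mathcal A^\flat$ is regular. If $R(1,\dots,1)=1$, then
$\log\mathcal A_R-\log\mathcal A^\flat$ is regular as well.
\end{lem}

\begin{proof}
If $R=x_1^{c_1}\cdots x_r^{c_r}$, then $\mathcal A_R$ is obtained from
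$\mathcal A^\flat$ by the substitution $T_j\mapsto z^{c_1+\cdots+c_j}T_j$. Hence
$$\mathcal A_R/\mathcal A^\flat
=\exp\sum_\la\bigl(z^{\sum_ic_i\la_i}-1\bigr)\beta_\la(z)T^\la .$$
This is regular by (\ref{E:log}), since $1-z^k$ divides $z^{\sum c_i\la_i}-1$
when $k\mid\la$. By linearity the first assertion holds for all Laurent
polynomials.

In general, fix $z_0$ on the circle and a coefficient of the quotient. Only
finitely many $\la$ contribute to it. Choose a polynomial which agrees with $R$
to a high order at the corresponding points $(z_0^{\la_1},\dots,z_0^{\la_r})$.
If this order is large enough, replacing $R$ by the polynomial does not change
the polar part of the coefficient at $z_0$.

The last assertion follows because the quotient has constant term
$R(1,\dots,1)$.
\end{proof}

\section{The main theorem}

\para{5.1} Recall that $h_\la$ is the coefficient of $T^\la$ in
$(1-z)\Log\mathcal A$ at $z=1$, where $\mathcal A$ is the series (\ref{E:A}).

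\begin{theo}\label{T:main}
Let $\mu\in\Q$, and let $n_0$ be its denominator. Then
$$1+\sum_{n_0\,\mid\,|\la|}(-1)^{\ell|\la|}q^{-\ell d_\la}
J_\la\bigl(\mu|\la|\bigr)\,T^\la
=\Exp\Bigl(\sum_{n_0\,\mid\,|\la|}h_\la T^\la\Bigr),$$
where both sums run over nonempty partitions. In particular, if $e$ is prime to
$n=|\la|$, then $J_\la(e)=(-1)^{\ell n}q^{\ell d_\la}h_\la$.
\end{theo}

\begin{proof}
We work modulo the $T_j$ with $j>r$, for an arbitrary $r$. Let a bar denote the
substitution $T_j\mapsto(-1)^{\ell j}T_j$. By Proposition~\ref{P:Z} we have
$\overline Z=\mathcal A_{F_r}$, for the shifted hook series with hook terms
(\ref{E:M}). By Lemma~\ref{L:reg} and (\ref{E:log}), the coefficient of $T^\la$
in $\log\overline Z$ differs from
$$\sum_{k\mid\la}\frac{\psi_k(h_{\la/k})}{k(1-z^k)}$$
by a rational function with no pole on $|z|=1$. By 2.3, this difference has no
pole in $0<|z|<1$ either. Its Laurent coefficients at the origin therefore tend
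to zero. So, as $d\to\infty$, the coefficient of $T^\la$ in
$\overline b(|\la|,-d)$ is
\begin{equation}\label{E:asym}
\sum_{k\mid\la,\ k\mid d}\frac1k\,\psi_k(h_{\la/k})+o(1).
\end{equation}

Now apply Lemma~\ref{L:slope} to the slope $\mu-N$, and let the integer $N$ tend
to infinity. By Proposition~\ref{P:limit} and the periodicity of $J_f$, the
term $J_{f^-}(n,n(\mu-N))$ tends to $J_f(n,n\mu)$. For $d=|\la|(N-\mu)$ and
$k\mid\la$, we have $k\mid d$ if and only if $n_0$ divides $|\la/k|$. By
(\ref{E:asym}), the sum of the $\overline b(\alpha)$ of slope $\mu-N$ tends,
coefficient by coefficient, to
$$\sum_{k\geq1}\frac1k\,\psi_k\Bigl(\sum_{n_0\,\mid\,|\nu|}h_\nu T^\nu\Bigr).$$
Together with (\ref{E:J}) this gives the formula. The last statement is the
comparison of the terms with $|\la|=n_0$.
\end{proof}

\para{5.2} We work out the first cases, for $s=0$. For the zero orbit
$\la=(1^n)$ we get $h_\la=(-1)^{\ell n}v_n$, which is Siegel's formula. For the
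regular orbit in rank two, put $\phi(z)=q^{g-1}(1-z)\zeta(z/q)$. For odd $e$ we
find
$$J_{(2)}(e)=\frac{q^\ell\phi(1)}4
\Bigl((2\ell+1)\phi(1)-2\phi'(1)-(-1)^\ell\phi(-1)\Bigr),$$
in agreement with \cite{CL}.

Now let $\la$ have two columns, of heights $i>j\geq1$, so that $n=i+j$. This
orbit is not rectangular. The ratio of the term of $\la$ in (\ref{E:A}) to the
product of the terms of its two columns is
$$z^{-j\ell}\prod_{k=i-j+1}^i\zeta(q^{-k}z^2)\big/\zeta(q^{-k}z).$$
Hence, for every degree $e$,
$$J_\la(e)=q^{ij\ell}\,v_iv_j\Bigl(j\ell+\epsilon
-\sum_{k=i-j+1}^iq^{-k}\frac{\zeta'}{\zeta}(q^{-k})\Bigr),$$
where $\epsilon=1$ if $n$ divides $ie$, and $\epsilon=0$ otherwise.

As a check, take $X=\mathbb P^1$ over $\mathbb F_2$, with $D=0$ and $e=1$. The
theorem gives
$$J_{(1,1,1)}=\tfrac1{63},\qquad J_{(2,1)}=-\tfrac49,\qquad J_{(3)}=\tfrac37.$$
The sum is zero. This is as it should be: for $D=0$ the sum over all orbits is
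the mass of the semistable bundles with a nilpotent endomorphism, and
$\mathbb P^1$ has no semistable bundle of rank $3$ and degree $1$.

\section{Summary}

Let $X$ be a curve over $\Fq$ and $D$ a divisor on $X$. Consider the trace
formula for $\mathfrak{gl}_n$, with the test function attached to $D$ and to
parahoric subalgebras at finitely many rational points.

\smallskip\noindent
1. The contribution $J_\la(e)$ of every nilpotent orbit, in every degree, is
given by the hook series (\ref{E:A}), see Theorem~\ref{T:main}.

\smallskip\noindent
2. It depends on $e$ only through $\gcd(n,e)$, and on $D$ only through its
degree. It does not depend on the positions of the marked points.

\smallskip\noindent
3. For fixed $g$, $\ell$, $\la$, $\gcd(n,e)$ and parahoric types, it is a
universal rational function of $q$ and the Weil numbers of $X$, see
Proposition~\ref{P:hook}.

\section*{Appendix A}

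We complete the proof of Proposition~\ref{P:hook} for $s>0$. Put $t=q^{-1}$. In
terms of Macdonald's polynomials $P_\la$,
$$\tH_\la[Y;z,q]=q^{n(\la)}\prod_{\square\in\la}(1-z^at^{l+1})\cdot
P_\la\Bigl[\frac Y{1-t};z,t\Bigr].$$
The factor $q^{n(\la)}=\prod_jq^{m_jj(j-1)/2}$ is absorbed by the $T_j$. The
product over the boxes is a product of expressions (\ref{E:poch}) with
$u=t^{l+1}z^{-1}$. The substitution $Y\mapsto Y/(1-t)$ commutes with the
$\psi_k$, and it introduces only the denominators $1-t^k$. A symmetric function
of degree at most $N$ is determined by its restriction to $N$ variables.

We may therefore replace each $\tH_\la[Y_i;z,q]$ by
$P_\la(y_{i1},\dots,y_{iN};z,t)$. It remains to show that the resulting series
is a specialization of a Nahm series, of the kind used in 4.2.

By \cite[VI, (7.13$'$) and VI.6, Example 2]{Mac}, $P_\la(y_1,\dots,y_N;z,t)$ is
a sum over the ways of removing $N$ horizontal strips from $\la$ so as to reach
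the empty partition. The removal of a strip $\kappa/\nu$, at the step with
variable $y$, has weight
$$y^{|\kappa|-|\nu|}\prod_{1\leq i\leq j\leq r}
\frac{\omega(z^{\nu_i-\nu_j}t^{j-i})\,\omega(z^{\kappa_i-\kappa_{j+1}}t^{j-i})}
{\omega(z^{\kappa_i-\nu_j}t^{j-i})\,\omega(z^{\nu_i-\kappa_{j+1}}t^{j-i})},
\qquad\omega(x)=\frac{(tx;z)_\infty}{(zx;z)_\infty}.$$
The factors with $j$ larger than the length of $\nu$ are equal to $1$. For
$L\geq0$ we have
$\omega(z^Lt^c)=\omega(t^c)(zt^c;z)_L/(t^{c+1};z)_L$, and the factors
$\omega(t^c)$ cancel. Put $k_j=\kappa_j-\nu_j$, so that the strips correspond
to the choices $0\leq k_j\leq m_j(\kappa)$. The weight is then
$$\prod_jy^{k_j}\begin{bmatrix}m_j(\kappa)\\k_j\end{bmatrix}_z$$
times a product of factors $(uz;z)_L^{\pm1}$. In each of them, $u$ is a positive
power of $t$ times a power of $z$, and $L\geq0$ is a linear form in the parts
of $\kappa$ and $\nu$.

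Consider a Nahm series in which each $c\in\mathcal C$ has been given a height
between $0$ and $r$. A summation index $m$ then defines a partition $\kappa$,
for which $m_j(\kappa)$ is the sum of the $m_c$ of height $j$. Multiply the
summand by the weight of a strip $\kappa/\nu$ and sum over $\nu$. We claim that
the result is again a Nahm series.

Order $\mathcal C$, and use the Vandermonde identity
$$\begin{bmatrix}m_j(\kappa)\\k_j\end{bmatrix}_z
=\sum_{\sum_ck_c=k_j}z^{\sum_{c<c'}(m_c-k_c)k_{c'}}
\prod_c\begin{bmatrix}m_c\\k_c\end{bmatrix}_z,$$
where $c$ and $c'$ run over the elements of height $j$. The binomial
coefficient turns $1/(z;z)_{m_c}$ into $1/\bigl((z;z)_{k_c}(z;z)_{m_c-k_c}\bigr)$.
So we split $c$ into two elements. The first has multiplicity $k_c$, height
$j-1$ and variable $yw_c$. The second has multiplicity $m_c-k_c$, height $j$
and variable $w_c$.

The new heights define the partition $\nu$. The old matrix $B$ pulls back to
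the new index set, and the power of $z$ in the Vandermonde identity changes
only its off-diagonal entries. All the lengths $L$ are linear forms in the new
multiplicities, with coefficients in $\N$. This proves the claim.

Start with the Nahm series of 4.2, where the element $j$ has height $j$, and
apply the claim $N$ times. Then discard the elements of nonzero height, which
imposes that the last partition is empty. This inserts the factor
$P_\la(y_{11},\dots,y_{1N};z,t)$. Give each remaining element the height of the
element it came from, and repeat for the other points. We obtain a Nahm series
in which each $w_c$ is specialized to some $T_j$, times a monomial in $q$ and
the $y_{ik}$. Each $u_\nu$ is specialized to a small monomial times a power of
$z$. Lemma~\ref{L:Nahm} now applies as in 4.2. \qed

\end{document}
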